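\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}

\title[Subspace Packings with Large Blocks]{Subspace Packings with Large Blocks -- Explicit Constructions and Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $t$-$(n,k,\lambda)_q$ \emph{subspace packing} is a set of $k$-subspaces of $\F_q^n$ that covers each $t$-subspace at most $\lambda$ times. For $k>n/2$ and $\lambda>1$ the known constructions can be far smaller than random packings. Etzion, Kurz, Otal, and \"Ozbudak asked for a construction with $q^{\Omega(\ell^2)}$ blocks for $(n,k,t,\lambda)=(3\ell,2\ell,\ell+1,2)$ or similar parameters.

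We solve this problem in the whole range $k>n/2$. For every $q$ and every fixed $\lambda$ we construct packings whose exponent is optimal up to a constant factor. For a large constant $\lambda$ and $k/n$ bounded away from one, we reach a $(1-\varepsilon)$-fraction of the exponent of the packing bound. For $\lambda=2$ and $k\le 2n/3$ we match the leading term of the probabilistic exponent, and exceed it except at two values of $t/n$. For the parameters above we construct $q^{(1/2-o(1))\ell^2}$ blocks. We also prove the upper bound $q^{(2\sqrt2-2+o(1))\ell^2}$, so the packing bound has the wrong exponent there.
\end{abstract}

\maketitle

\section{Introduction}

Codes whose codewords are subspaces became a tool of network coding through the work of K\"otter and Kschischang~\cite{KoKs}. A second application came from the \emph{generalized combination networks}, on which vector solutions can use much smaller alphabets than scalar linear ones~\cite{EtWa}. Etzion and Zhang~\cite{EtZh} showed that solving these networks amounts to finding the following designs.

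A \emph{subspace packing} $t$-$(n,k,\lambda)_q$ is a collection of $k$-subspaces of $\F_q^n$, called \emph{blocks}, no $\lambda+1$ of which contain a common $t$-subspace. The largest number of blocks is denoted by $\cA_q(n,k,t;\lambda)$, and by $\cA^r_q(n,k,t;\lambda)$ if blocks may be repeated. Throughout the paper $m=n-k$, and the \emph{exponent} of a quantity is its logarithm to the base $q$.

These numbers were studied systematically by Etzion, Kurz, Otal, and \"Ozbudak~\cite{EKOO}. The packing bound has exponent about $tm$. For $k\le n/2$ this exponent is attained by lifting maximum rank distance (MRD) codes~\cite{Del,Gab}. For $k>n/2$ lifted MRD codes only have exponent
\begin{equation}\label{eq:mrd}
tm-(k-t)(2k-n),
\end{equation}
while the Lov\'asz Local Lemma (see Liu et al.~\cite{LWPWS}) gives, up to an additive constant, the exponent
\begin{equation}\label{eq:random}
tm-t(k-t)/\lambda .
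\end{equation}
The problem singled out in~\cite{EKOO} as the most important one is to construct large packings in this range. Its test case is $\cA_q(3\ell,2\ell,\ell+1;2)$, which governs the vector solutions of length $\ell$ of a network with three messages. Here the constructions of~\cite{EKOO} have exponent $O(\ell)$, the probabilistic exponent is about $\ell^2/2$, and the packing exponent is about $\ell^2$. Further constructions were given by Qian, Wang, Xie, and Ge~\cite{QWXG}, who note that they remain far below the probabilistic bounds, and by Zhou and Fu~\cite{ZhFu} for the extreme case $t=k-\lambda m+1$.

In this paper we solve the problem for all $k>n/2$, and we show that neither the probabilistic bound nor the packing bound gives the true exponent in general. There are three main results, all valid over every finite field.

\begin{enumerate}
\item Put
\begin{equation}\label{eq:U}
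u=m-\left\lfloor (k-t)/\lambda\right\rfloor,\qquad U=\min\{tm,\,uk\}.
\end{equation}
If $u\le0$, there are at most $\lambda$ blocks. Otherwise, for $k\ge4\lambda^3$,
$$
q^{U/(5\lambda^4)}\le \cA_q(n,k,t;\lambda)\le 4\lambda q^{U},
$$
and the lower bound is explicit (Theorem~\ref{thm:order}). For fixed $\lambda$ this determines the order of the exponent, uniformly in $n$, $k$, and $t$.

\item For $\lambda=2$ and $k\le2n/3$ we construct packings with exponent
$$
tm-\tfrac m2\min\{t,\,k-t,\,2k-n\}-O(n\log n)
$$
(Theorem~\ref{thm:conic}). For $t<k$ the main term is larger than~\eqref{eq:random}, unless $t\in\{2k-n,m\}$, where the two are equal. Together with a new upper bound this gives (Theorem~\ref{thm:twothirds})
$$
\tfrac12\ell^2-O(\ell\log\ell)\le\log_q\cA_q(3\ell,2\ell,\ell+1;2)\le(2\sqrt2-2)\ell^2+O(\ell).
$$

\item For $k\le\rho m$ and large $t$ we construct packings with at least $q^{(1-\varepsilon)tm}$ blocks, where $\lambda$ is polynomial in $\rho/\varepsilon$ and independent of $q$ and $n$ (Theorem~\ref{thm:capacity}).
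\end{enumerate}

The first two constructions restrict the coefficients of linearized polynomials so that leading terms cannot cancel. Linear restrictions of this kind were used for list decoding by Guruswami, Wang, and Xing~\cite{GWX}, and for dimension expanders by Guruswami, Resch, and Xing~\cite{GRX}. Ours are nonlinear, in the manner of the parabola that Erd\H{o}s used for Heilbronn's triangle problem~\cite{Roth}. The third construction views the linearized Reed--Solomon codes of Mart\'inez-Pe\~nas~\cite{MP} in the rank metric. Its analysis is a Frobenius-twisted form of the folded Wronskian argument of Guruswami and Kopparty~\cite{GuKo}; see also~\cite{FoSh}. We then pass to a subspace evasive subset, as in~\cite{Gur,DvLo}, using the composition method of Brakensiek et al.~\cite{BCC}.

Section~\ref{sec:basic} contains the definitions and two basic lemmas. Upper bounds are proved in Section~\ref{sec:upper}. The constructions are given in Section~\ref{sec:constr}, which ends with a comparison of lower and upper bounds. Section~\ref{sec:problems} lists what remains open.

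\section{Basic Definitions and Tools}\label{sec:basic}

We assume $1\le t\le k\le n$. The number $\gb nj$ of $j$-subspaces of $\F_q^n$ satisfies (see~\cite{KoKs})
\begin{equation}\label{eq:gauss}
q^{j(n-j)}\le\gb nj\le4q^{j(n-j)}.
\end{equation}

A family of packings, with $q$ and $\lambda$ fixed, is \emph{explicit} if the blocks are indexed by the vectors of some $\F_q^K$ and a generator matrix of a block can be computed from its index in deterministic time polynomial in $n$. For a fixed prime $p$, one can construct $\F_{p^w}$, and also a list of elements that contains a primitive one, in deterministic time polynomial in $w$~\cite{Sh90,Sh92}.

All our blocks are graphs of linear maps.

\begin{lemma}\label{lem:lift}
Let $D$ and $Y$ be $\F_q$-spaces with $\dim D=k$ and $\dim Y\le m$. Suppose that no $\lambda+1$ members of a set of linear maps $D\to Y$ agree on a $t$-subspace. Then their graphs form a $t$-$(n,k,\lambda)_q$ packing without repeated blocks.
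\end{lemma}
\begin{proof}
Embed $D\oplus Y$ in $\F_q^n$. An intersection of graphs projects isomorphically onto the subspace of $D$ on which the maps agree.
\end{proof}

Let $F=\F_{q^w}$. We use three standard facts. A nonzero polynomial $\sum_{i\le j}c_ix^{q^i}$ has a kernel of dimension at most $j$ on $F$. Every $\F_q$-linear map $F^s\to F$ is an $F$-linear combination of the functions $x_h^{q^j}$. If $z_1,\dots,z_r\in F$ are linearly independent over $\F_q$, then the \emph{Moore matrix} $(z_l^{q^j})_{0\le j<r,\,1\le l\le r}$ is invertible.

The first fact extends to systems. Fix integers $d_1,\dots,d_s\ge0$ and consider equations over $F$ of the form
\begin{equation}\label{eq:lead}
\sum_{h=1}^s a_hx_h^{q^{d_h}}+\sum_{h=1}^s\ \sum_{0\le j<d_h}b_{hj}x_h^{q^j}=0 .
\end{equation}
We call $(a_1,\dots,a_s)$ the \emph{leading vector} of the equation.

\begin{lemma}\label{lem:lead}
Let $Z\le F^s$ be an $\F_q$-subspace that satisfies $r$ equations~\eqref{eq:lead} whose leading vectors are linearly independent over $F$. Then, for some $r$-subset $I$ of $\{1,\dots,s\}$,
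$$
\dim_{\F_q}Z\le(s-r)w+\sum_{h\in I}d_h .
$$
\end{lemma}
\begin{proof}
Choose $I$ such that the leading vectors, restricted to $I$, form an invertible matrix. The subspace $Z_0=\{x\in Z: x_h=0\text{ for }h\notin I\}$ has codimension at most $(s-r)w$ in $Z$. Let $M$ be the $F$-span of the functions $x_h^{q^j}$ on $Z_0$ with $h\in I$ and $j<d_h$. Solving the equations shows that $x_h^{q^{d_h}}\in M$ for all $h\in I$. Hence $M$ is closed under $q$-th powers and contains every function $x_h^{q^j}$. Thus $M=\operatorname{Hom}_{\F_q}(Z_0,F)$, and $\dim_{\F_q}Z_0=\dim_FM\le\sum_{h\in I}d_h$.
\end{proof}

\section{Upper Bounds for Packings with Large Blocks}\label{sec:upper}

\subsection{Two counting bounds}

The first of the two known bounds below is the packing bound~\cite{EtZh,EKOO}, and the second is from~\cite{QWXG}. We include the short proof.

\begin{proposition}\label{prop:count}
Let $u$ and $U$ be as in~\eqref{eq:U}. If $u\le0$, then $\cA^r_q(n,k,t;\lambda)\le\lambda$. If $u\ge1$, then
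$$
\cA^r_q(n,k,t;\lambda)\le\lambda\min\left\{\gb nt\Big/\gb kt,\ \gb nu\Big/\gb mu\right\}\le4\lambda q^U .
$$
\end{proposition}
\begin{proof}
If $u\le0$, any $\lambda+1$ blocks meet in dimension at least $k-\lambda m\ge t$. Let $u\ge1$. Counting $t$-subspaces gives the first bound. Any $\lambda+1$ blocks inside an $(n-u)$-subspace would meet in dimension at least $k-\lambda(m-u)\ge t$. Since each block lies in $\gb mu$ such subspaces, the second bound follows. Now apply~\eqref{eq:gauss}.
\end{proof}

\subsection{A bound of Elias type}

In~\cite{EKOO} it was shown, by intersecting all blocks with a fixed one, that
\begin{equation}\label{eq:rec}
\cA^r_q(n,k,t;\lambda)\le1+\cA^r_q(k,2k-n,t;\lambda-1)\qquad(\lambda\ge2,\ t\le2k-n).
\end{equation}
In a large packing many pairs of blocks meet in a dimension larger than $2k-n$. As in the Elias--Bassalygo bound~\cite{Bas}, it pays to count only these pairs.

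\begin{theorem}\label{thm:elias}
If $\lambda\ge2$, $0\le j\le m$, and $t\le2k-n+j$, then
$$
\cA^r_q(n,k,t;\lambda)\le\frac{\gb nj}{\gb mj^{\,2}}\left(\gb mj+\sum_{i=j}^m\gb ij\cA^r_q(k,2k-n+i,t;\lambda-1)\right).
$$
\end{theorem}
\begin{proof}
Let $\cC$ be a packing. For each $(n-j)$-subspace $Z$ let $d_Z$ be the number of blocks in $Z$. Then $\sum d_Z=|\cC|\gb mj$, so by the Cauchy--Schwarz inequality
$$
\sum_Zd_Z^2\ge|\cC|^2\gb mj^{\,2}\Big/\gb nj .
$$
An ordered pair $(B,B')$ of blocks with $\dim(B+B')=n-i$ contributes $\gb ij$ to the left-hand side, which is zero for $i<j$. Fix $B$. The pair $(B,B)$ contributes $\gb mj$. For a fixed $i\ge j$, consider the other members $B'$ of $\cC$ with $\dim(B+B')=n-i$. The spaces $B\cap B'$ have dimension $2k-n+i$ and cover each $t$-subspace of $B$ at most $\lambda-1$ times. So there are at most $\cA^r_q(k,2k-n+i,t;\lambda-1)$ such members. Hence $\sum d_Z^2$ is at most $|\cC|$ times the expression in parentheses.
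\end{proof}

\begin{corollary}\label{cor:elias}
If $t=\theta\ell$ with $0<\theta\le2$, then
$$
\log_q\cA^r_q(3\ell,2\ell,t;2)\le\left(\theta-3+\sqrt{9-\theta(2-\theta)}\right)\ell^2+2\ell+8 .
$$
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:elias} with $\max\{1,t-\ell\}\le j\le\ell$. The factor in front is at most $4q^{j(\ell+j)}$. By Proposition~\ref{prop:count}, $\cA^r_q(2\ell,\ell+i,t;1)$ is at most $1$ if $2i\ge t$, and at most $4q^{(\ell+i)(t-2i)}$ if $2i<t$.

The term $\gb\ell j$ and the terms with $2i\ge t$ sum to at most $12q^{j(\ell-j)}$. A term with $2i<t$ is at most $16q^{g(i)}$, where $g(i)=j(i-j)+(\ell+i)(t-2i)$. Since
$$
g(i+1)-g(i)=j+t-2\ell-4i-2<0,
$$
these terms sum to at most $32q^{g(j)}$. Therefore
\begin{equation}\label{eq:two}
\cA^r_q(3\ell,2\ell,t;2)\le48q^{2\ell j}+128q^{(\ell+j)(t-j)} .
\end{equation}
Let $x$ be the positive root of $p(y)=2y-(1+y)(\theta-y)$, so that $2x=\theta-3+\sqrt{9-\theta(2-\theta)}$. From $p(0)<0\le p(1)$ and $p(\theta-1)\le0$ we get $0<x\le1$ and $x\ge\theta-1$. Thus we may take $j=\lceil x\ell\rceil$. The function $(\ell+y)(t-y)$ decreases for $y\ge x\ell$. Hence both exponents in~\eqref{eq:two} are at most $2x\ell^2+2\ell$, and $176<q^8$ completes the proof.
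\end{proof}

By~\eqref{eq:rec} we have $\cA^r_q((\lambda+1)\ell,\lambda\ell,t;\lambda)\le\lambda-2+\cA^r_q(3\ell,2\ell,t;2)$ for $t\le2\ell$. For these parameters $U=t\ell$. So for every $\lambda\ge2$ there are parameters at which both counting bounds have the wrong leading exponent.

\section{Constructions for Packings with Large Blocks}\label{sec:constr}

In this section $n/2<k<n$.

\subsection{A construction from conics}

Let $\lambda=2$, $k\le2n/3$, and $t<k$. Put $e=k-m$, so that $1\le e\le m$, and let
$$
\mu=\min\{t,k-t,e\},\quad v=\lceil\mu/2\rceil,\quad a=\max\{t-e,0\},\quad b=\max\{t-m,0\}.
$$
In the cases $t\le e$, $e\le t\le m$, and $t\ge m$, the value of $\mu$ is $t$, $e$, and $k-t$, respectively. In each case
\begin{equation}\label{eq:ab}
a+b+\mu=t,\qquad a+\mu\le m,\qquad b+\mu\le e .
\end{equation}

\begin{construction}\label{con:conic}
Let $F=\F_{q^m}$. Choose $\F_q$-subspaces $E,H\le F$ of dimensions $e$ and $m-\lceil\log_qv\rceil$, and elements $c_0,\dots,c_{v-1}$ in distinct cosets of $H$. For $\alpha\in F^a$, $\beta\in F^b$, and $\xi\in H^v$, define $L\colon F\times E\to F$ by
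$$
L(x,y)=\sum_{i=0}^{a-1}\alpha_ix^{q^i}+\sum_{i=0}^{b-1}\beta_iy^{q^i}
+\sum_{j=0}^{v-1}\left(\xi_jx^{q^a}+(\xi_j^2+c_j\xi_j)y^{q^b}\right)^{q^j}.
$$
The blocks are the graphs of these maps.
\end{construction}

\begin{theorem}\label{thm:conic}
Construction~\ref{con:conic} gives an explicit $t$-$(n,k,2)_q$ packing with exponent
$$
m\left(t-\lfloor\mu/2\rfloor\right)-v\lceil\log_qv\rceil .
$$
\end{theorem}
\begin{proof}
By~\eqref{eq:ab}, only the powers $x^{q^i}$ with $i<m$ and $y^{q^i}$ with $i<e$ occur. Restricting to $F\times0$ and $0\times E$ shows that distinct triples $(\alpha,\beta,\xi)$ give distinct maps. As $a+b+v=t-\lfloor\mu/2\rfloor$, the number of maps is as stated. Let $Z$ be the subspace on which three distinct maps agree. By Lemma~\ref{lem:lift} it suffices to show $\dim Z<t$.

\smallskip\noindent
\textbf{Case A.} Two of the maps have the same $\xi$. Their difference is $f(x)+g(y)$, where $f$ and $g$ come from the first two sums. If $f\ne0$, then $a=t-e\ge1$ and $\dim Z\le e+(a-1)<t$. If $g\ne0$, then $b=t-m\ge1$ and $\dim Z\le m+(b-1)<t$.

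\smallskip\noindent
\textbf{Case B.} The three vectors $\xi,\xi',\xi''$ are distinct. Let $j$ be the largest index with $\xi_j\ne\xi'_j$, and call $\xi_j+\xi'_j+c_j$ the \emph{slope} of the pair $\xi,\xi'$. Raise the equation $L-L'=0$ to the power $q^{v-1-j}$. The result has the form~\eqref{eq:lead} with $d_1=a+v-1$ and $d_2=b+v-1$. Its leading vector is a nonzero multiple of
$$
\left(1,\ (\xi_j+\xi'_j+c_j)^{q^{v-1}}\right).
$$
Suppose that all three pairs have the same slope. The slope lies in $c_j+H$, so all three pairs have the same index $j$. Then $\xi_j+\xi'_j=\xi_j+\xi''_j$, although $\xi'_j\ne\xi''_j$, a contradiction. Hence two of the pairs have independent leading vectors. Lemma~\ref{lem:lead} with $r=s=2$ gives
$$
\dim Z\le a+b+2v-2\le a+b+\mu-1<t .\qedhere
$$
\end{proof}

To compare this with~\eqref{eq:random}, note that $m\mu\le t(k-t)$, with equality only for $t\in\{e,m\}$. Indeed, if $\min\{t,k-t\}\le e$, then this minimum is $\mu$ and $\max\{t,k-t\}\ge m$. Otherwise $e<t<m$ and $t(k-t)>em$. Moreover, for $k>3n/5$ we have $m\mu/2<e(k-t)$, so the main term also exceeds~\eqref{eq:mrd}.

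\subsection{A construction for every $\lambda$}

Let $k\ge4\lambda^3$ and $u\ge1$. Define
$$
(w,\sigma,v)=\begin{cases}
\left(m,\ \lfloor k/(\lambda m)\rfloor,\ u\right)&\text{if }k\ge\lambda m,\\
\left(\lceil k/\lambda\rceil,\ 1,\ \lceil t/\lambda\rceil\right)&\text{if }k<\lambda m,
\end{cases}
$$
and put $s=\lambda\sigma$, $\omega=\lfloor w\sigma/\lambda\rfloor$, and $K=\lfloor v\omega/\lambda\rfloor$. In both cases $1\le v\le w\le m$ and $w\sigma\ge k/(2\lambda)$. Hence $\omega\ge2\lambda$ and
$$
q^\omega\ge\omega(\omega+1)/2\ge\lambda(\omega+1)>w\sigma\ge v .
$$

\begin{construction}\label{con:general}
Let $F=\F_{q^w}$ and $G=\F_{q^{w\sigma}}$, and identify $G^\lambda$ with $F^s$ as an $F$-space, using an $F$-basis of $G$.
\begin{enumerate}
\item Define $\iota\colon G\to F^s$ by $\iota(z)=(z,z^q,\dots,z^{q^{\lambda-1}})$.
\item Choose distinct $\beta_0,\dots,\beta_{v-1}\in\F_{q^\omega}$ and an $\F_q$-linear embedding of $\F_{q^\omega}^{\lambda}$ in $G$. Let $H_j\le G$ be the image of $\{(y,\beta_jy,\dots,\beta_j^{\lambda-1}y):y\in\F_{q^\omega}\}$.
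\item Let $S$ be the image of $\{(y,y^2,\dots,y^\lambda):y\in\F_{q^K}\}$ under an $\F_q$-linear embedding of $\F_{q^K}^\lambda$ in $H=H_0\times\dots\times H_{v-1}$.
\item For $z\in H$, define $L_z\colon F^s\to F$ by
$$
L_z(x)=\sum_{j=0}^{v-1}\left(\iota(z_j)\cdot x\right)^{q^j}.
$$
If $k\ge\lambda m$, extend $L_z$ by zero to $D=F^s\oplus\F_q^{k-sw}$. If $k<\lambda m$, restrict it to a fixed $k$-dimensional $\F_q$-subspace $D\le F^\lambda$ that contains the first coordinate axis.
\end{enumerate}
The blocks are the graphs of the maps $L_z\colon D\to F$ with $z\in S$.
\end{construction}

\begin{theorem}\label{thm:order}
Let $n/2<k<n$, $k\ge4\lambda^3$, and $u\ge1$. Construction~\ref{con:general} gives an explicit $t$-$(n,k,\lambda)_q$ packing with $q^K\ge q^{U/(5\lambda^4)}$ blocks. Consequently,
$$
q^{U/(5\lambda^4)}\le\cA_q(n,k,t;\lambda)\le\cA^r_q(n,k,t;\lambda)\le4\lambda q^U .
$$
\end{theorem}
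\begin{proof}
The map $z\mapsto L_z$ is $\F_q$-linear. Let $z\ne0$ have last nonzero entry $z_j$. Some coordinate of $\iota(z_j)$ is nonzero, and if $\sigma=1$ the first one is. On the corresponding axis, $L_z$ is a polynomial of degree $q^j<|F|$. So $L_z$ is nonzero on $D$, and we obtain $q^K$ distinct blocks.

Take $\lambda+1$ elements of $S$. By the Vandermonde determinant their differences span a $\lambda$-dimensional $\F_q$-subspace of $H$. Choose a basis of it in echelon form: for each $j$, the basis vectors whose last nonzero entry is in position $j$ have linearly independent $j$-th entries. Again by the Vandermonde determinant, any $\lambda$ or fewer of the spaces $H_j$ form a direct sum. Hence the last nonzero entries of all $\lambda$ basis vectors are linearly independent over $\F_q$ in $G$. Their images under $\iota$ form a Moore matrix, so they are linearly independent over $G$, and therefore over $F$.

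For a basis vector $z$ with last nonzero entry $z_j$, raise the equation $L_z=0$ to the power $q^{v-1-j}$. This gives an equation~\eqref{eq:lead} with all $d_h=v-1$. Its leading vector is the coordinatewise $q^{v-1}$-th power of $\iota(z_j)$. These $\lambda$ leading vectors are independent. By Lemma~\ref{lem:lead}, the subspace of $F^s$ on which our $\lambda+1$ maps agree has codimension at least $\lambda(w-v+1)$.

If $k\ge\lambda m$, this number is $\lambda(\lfloor(k-t)/\lambda\rfloor+1)>k-t$, and the codimension is the same in $D$. If $k<\lambda m$, the subspace has dimension at most $\lambda(v-1)<t$. In both cases Lemma~\ref{lem:lift} applies.

Finally, $\lfloor x\rfloor\ge2x/3$ for $x\ge2$, so $K\ge4vw\sigma/(9\lambda^2)$. This is at least $2uk/(9\lambda^3)$ if $k\ge\lambda m$, and at least $4tk/(9\lambda^4)\ge4tm/(9\lambda^4)$ otherwise. The upper bound is Proposition~\ref{prop:count}.
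\end{proof}

Even as an existence statement, Theorem~\ref{thm:order} does not follow from the earlier bounds. For $\lambda\ge2$, $k=\lambda m$, and $t=o(m)$, the exponent~\eqref{eq:mrd} is negative and~\eqref{eq:random} equals $t^2/\lambda$, whereas the true exponent has order $tm$.

\subsection{Approaching the packing bound}

For large $\lambda$ the constant factor in the exponent can be brought close to one.

\begin{theorem}\label{thm:capacity}
For every integer $\rho\ge2$ and every $0<\varepsilon<1$ there is a number
$$
\lambda=O\!\left(\rho^2\varepsilon^{-5}\log^2(\rho/\varepsilon)\right),
$$
with an absolute implied constant, that has the following property. For every $q$ there is a $t_0$ such that, whenever $t_0\le t\le k\le\rho m$, there is an explicit $t$-$(n,k,\lambda)_q$ packing with at least $q^{(1-\varepsilon)tm}$ blocks.
\end{theorem}

The proof uses one determinant estimate three times. Let $Q$ be a prime power and $F=\F_{Q^w}$. Choose $\gamma\in F$ such that $F=\F_Q(\gamma)$ and the norm $N(\gamma)$ generates $\F_Q^*$. Every primitive element has these two properties, and they are easy to test. Let $\tau$ be the automorphism of $F(X)$ given by
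$$
\tau(c)=c^Q\quad(c\in F),\qquad\tau(X)=\gamma X .
$$
Since $\tau^w$ fixes $F$ and maps $X$ to $N(\gamma)X$, the order of $\tau$ is $\Omega=w(Q-1)$. For $1\le s<Q$ let $P_s$ be the set of polynomials in $F[X]$ of degree less than $s$. It is an $\F_Q$-space of dimension $sw$. Define $\F_Q$-linear maps
$$
\phi_j\colon P_s\to F,\qquad\phi_j(f)=(\tau^jf)(1)\qquad(j\in\mathbb Z/\Omega\mathbb Z).
$$

\begin{lemma}\label{lem:wr}
Let $f_1,\dots,f_t\in P_s$ be linearly independent over $\F_Q$, and let $M_i=(\phi_{i+j}(f_l))_{0\le j<t,\,1\le l\le t}$. Then $\Delta=\det(\tau^jf_l)_{0\le j<t,\,1\le l\le t}$ is nonzero, and
\begin{equation}\label{eq:sum}
\sum_{i\in\mathbb Z/\Omega\mathbb Z}(t-\rk M_i)\le t(s-1).
\end{equation}
Moreover, for $1\le p\le\Omega$,
\begin{equation}\label{eq:window}
\rk\left(\phi_j(f_l)\right)_{0\le j<p,\,1\le l\le t}\ \ge\ \min\{p,t\}-\frac{t(s-1)}{|t-p|+1}.
\end{equation}
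All ranks are taken over $F$.
\end{lemma}
\begin{proof}
Let $\mathbb K$ be the fixed field of $\tau$, and let $\beta_1,\dots,\beta_w$ be an $\F_Q$-basis of $F$. Suppose that $\sum_{i<s}g_iX^i=0$, where $g_i=\sum_a\kappa_{ia}\beta_a$ and $\kappa_{ia}\in\mathbb K$. The map $\tau^w$ multiplies $g_iX^i$ by $N(\gamma)^i$. These factors are distinct, so every $g_i$ is zero. Applying powers of $\tau$ gives $\sum_a\kappa_{ia}\beta_a^{Q^j}=0$ for all $j$, and the Moore matrix shows that all $\kappa_{ia}$ vanish. Thus an $\F_Q$-basis of $P_s$ remains independent over $\mathbb K$, and so do $f_1,\dots,f_t$.

Let $\Delta_r$ be the leading principal minor of order $r$ of $(\tau^jf_l)$. Suppose that $r$ is minimal with $\Delta_r=0$. Then $r\ge2$, and there are $a_l\in F(X)$ with
$$
\tau^jf_r=\sum_{l<r}a_l\,\tau^jf_l\qquad(0\le j<r).
$$
Apply $\tau$ to equation $j-1$ and subtract equation $j$. This gives $\sum_{l<r}(\tau a_l-a_l)\tau^jf_l=0$ for $1\le j<r$. The determinant of this system is $\tau\Delta_{r-1}\ne0$, so all $a_l$ lie in $\mathbb K$. Equation $0$ now contradicts the independence over $\mathbb K$. Hence $\Delta\ne0$.

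The matrix $(\tau^{i+j}f_l)$ has determinant $\tau^i\Delta$ and equals $M_i$ at $X=1$. After constant column operations, $t-\rk M_i$ of its columns are divisible by $X-1$. Therefore $\Delta$ is divisible by $(\tau^{-i}X-1)^{t-\rk M_i}$. The elements $\tau^{-i}X$ are distinct scalar multiples of $X$, because a power of $\tau$ that fixes $X$ also fixes $\gamma=\tau X/X$ and is the identity. So these divisors are pairwise coprime. As $\deg\Delta\le t(s-1)$, we get~\eqref{eq:sum}.

Let $r$ be the rank in~\eqref{eq:window}. If $p\le t$, the $p$ rows occur in each $M_i$ with $p-t\le i\le0$, so these matrices have corank at least $p-r$. If $p\ge t$, each $M_i$ with $0\le i\le p-t$ is a submatrix and has corank at least $t-r$. Since $p,t\le\Omega$, the $|t-p|+1$ indices are distinct modulo $\Omega$. Thus~\eqref{eq:window} follows from~\eqref{eq:sum}.
\end{proof}

By~\eqref{eq:window}, few independent combinations of $\phi_0,\dots,\phi_{p-1}$ vanish on a $t$-subspace if $p$ is somewhat smaller than $t$. The next two lemmas turn this bound on a dimension over $F$ into a bound on a dimension over $\F_Q$, and then into a bound on a number of blocks.

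\begin{lemma}\label{lem:evsub}
Let $g\ge2$ and $h\ge1$ be integers, let $b=6g^2h<Q$, and let $p$ be a multiple of $b$. There is an explicitly given $\F_Q$-subspace $W\le F^p$ of dimension $(1-1/g)pw$ such that $\dim_{\F_Q}(W\cap V)\le2gh$ for every $F$-subspace $V\le F^p$ with $\dim_FV\le h$.
\end{lemma}
\begin{proof}
Put $s=(1-1/g)b$, and let $W_0\le F^b$ be the image of $P_s$ under $(\phi_0,\dots,\phi_{b-1})$. By~\eqref{eq:window} with $t=1$ this map is injective. Let $0\le h'\le h$ and $t=2gh'+1$, so that $t\le b/(2g)$. By~\eqref{eq:window}, any $t$ elements of $W_0$ that are independent over $\F_Q$ have rank over $F$ at least
$$
t\left(1-\frac{1-1/g}{1-1/(2g)}\right)\ge\frac t{2g}>h' .
$$
So $W_0$ meets each $F$-subspace of dimension $h'$ in $\F_Q$-dimension at most $2gh'$.

Let $W=W_0^{p/b}\le(F^b)^{p/b}$. Let $V_i\le F^b$ consist of the $i$-th components of those vectors of $V$ whose first $i-1$ components vanish. Then $\sum_i\dim_FV_i=\dim_FV\le h$, and $\dim_{\F_Q}(W\cap V)\le\sum_i\dim_{\F_Q}(W_0\cap V_i)\le2gh$.
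\end{proof}

The next lemma is a simple instance of the method of~\cite{BCC}, where better bounds are obtained. We prove the form that we need.

\begin{lemma}\label{lem:evset}
Fix $Q$ and integers $g\ge2$ and $r\ge1$. For all large $N$ there is a set $S\subseteq\F_Q^N$ with $|S|\ge Q^{(1-2/g)N}$ that has at most $20gr^2$ points in each affine subspace of dimension at most $r$. It is the image of an injective map on some $\F_Q^K$ that can be computed in time polynomial in $N$.
\end{lemma}
\begin{proof}
Let $R=Q^\nu$ be the least power of $Q$ that exceeds $rN$. Put $B=4gr^2$ and $\lambda=20gr^2$.

We first find a function $\chi\colon\F_R^{2B}\to\F_R^{2r}$ whose graph has at most $\lambda$ points in each affine $\F_R$-subspace of dimension $r$. Take a random polynomial of degree at most $\lambda$ over $\F_{R^{2B}}$, followed by a fixed linear surjection onto $\F_R^{2r}$. Any $\lambda+1$ of its values are independent and uniform. The probability of failure is therefore at most
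$$
R^{(r+1)(2B+2r)}\,R^{r(\lambda+1)}\,R^{-2r(\lambda+1)}<1 .
$$
An exhaustive search finds a suitable polynomial in time $R^{O(1)}$.

Let $N'=\lfloor N/\nu\rfloor$, $s=\lfloor(1-1/g)N'\rfloor$, and $J=\lceil rs/B\rceil$. We use Lemma~\ref{lem:wr} over the base field $\F_R$ with $w=1$, so that $P_s\cong\F_R^s$ and $\Omega=R-1\ge rs$. For $0\le y<J$ put $\pi_y(f)=(\phi_j(f))_{yB\le j<(y+2)B}$, and let
$$
S=\left\{\left(f,\chi(\pi_0f),\dots,\chi(\pi_{J-1}f)\right):f\in P_s\right\}.
$$
For large $N$ we have $2rJ\le s/(2g)+2r\le N'/g$. Hence $\F_R^{s+2rJ}$ embeds $\F_Q$-linearly in $\F_Q^N$. Also $|S|=Q^{\nu s}\ge Q^{(1-2/g)N}$.

Suppose that $\lambda+1$ points of $S$ lie in an affine $\F_Q$-subspace of dimension at most $r$. Their affine span over $\F_R$ has dimension at most $r$ as well. Their first components are distinct, and the differences of these span a space $T\le P_s$ of dimension at most $r$. Apply~\eqref{eq:sum} to a basis of $T$. Some $M_i$ with $0\le i<rs$ is invertible, so $\pi_y$ is injective on $T$ for $y=\lfloor i/B\rfloor$. The points $(\pi_yf,\chi(\pi_yf))$ are thus distinct, and they are the images of the given points under a linear map. This contradicts the choice of $\chi$.
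\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Let $g=\lceil6/\varepsilon\rceil$, and let $c$ be the least positive integer with $2^c>12g^3\rho c$. Then $c=O(\log(\rho/\varepsilon))$. Put
$$
Q=q^c,\quad w=\lfloor m/c\rfloor,\quad s=2\rho c,\quad h=gs,\quad b=6g^2h,\quad r=2gh,\quad\lambda=20gr^2 .
$$
We have $s<b<Q$, and $\lambda=320g^5\rho^2c^2$ has the stated size. If $t$ is large, then so is $m\ge t/\rho$, and $sw\ge\rho m\ge k$. Let $p$ be the largest multiple of $b$ with $p\le(1-1/g)t$.

Let $F=\F_{Q^w}$, which has dimension $cw\le m$ over $\F_q$. Choose $k$ members of the $\F_Q$-basis $\{\beta_aX^i\}$ of $P_s$, and let $D$ be their span over $\F_q$. For $z\in F^p$ define
$$
L_z\colon D\to F,\qquad L_z=\sum_{j=0}^{p-1}z_j\phi_j .
$$
The determinant $\Delta$ of the $k$ chosen monomials is a nonzero monomial, so it does not vanish at $1$. Hence $\phi_0,\dots,\phi_{k-1}$ are linearly independent on $D$, and the maps $L_z$ are distinct.

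Let $T$ be a $t$-subspace of $D$. An $\F_q$-basis of $T$ is independent over $\F_Q$. By~\eqref{eq:window}, the $F$-space $V_T=\{z\in F^p:L_z|_T=0\}$ has dimension at most
$$
t(s-1)/(t-p+1)\le gs=h .
$$
Take $W\le F^p$ from Lemma~\ref{lem:evsub}, and let $N=(1-1/g)pw$ be its dimension over $\F_Q$. Take $S\subseteq W\cong\F_Q^N$ from Lemma~\ref{lem:evset}. Elements of $S$ whose maps agree on $T$ lie in one coset of $W\cap V_T$. This space has dimension at most $r$ over $\F_Q$, so there are at most $\lambda$ such elements.

By Lemma~\ref{lem:lift} the graphs of the maps $L_z$ with $z\in S$ form an explicit $t$-$(n,k,\lambda)_q$ packing. For large $t$ we have $p\ge(1-2/g)t$ and $cw\ge(1-1/g)m$. Therefore
$$
\log_q|S|\ge(1-2/g)(1-1/g)\,p\,cw\ge(1-6/g)tm\ge(1-\varepsilon)tm .\qedhere
$$
\end{proof}

\subsection{Asymptotic sizes for $k=2n/3$}

For $n=3\ell$ and $k=2\ell$ we have $\mu=\min\{t,2\ell-t\}$. Theorem~\ref{thm:conic} and Corollary~\ref{cor:elias} give the following result.

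\begin{theorem}\label{thm:twothirds}
For every $q$ and every integer $t=\theta\ell$ with $0<\theta<2$,
\begin{align*}
\log_q\cA_q(3\ell,2\ell,t;2)&\ge\left(\theta-\tfrac12\min\{\theta,2-\theta\}\right)\ell^2-\ell\lceil\log_q\ell\rceil,\\
\log_q\cA^r_q(3\ell,2\ell,t;2)&\le\left(\theta-3+\sqrt{9-\theta(2-\theta)}\right)\ell^2+2\ell+8 .
\end{align*}
The lower bound is explicit.
\end{theorem}

Since $3-\sqrt{9-y}\ge y/6$ and $t(2\ell-t)\ge\ell\mu$, the true exponent falls short of the packing exponent $t\ell$ by between $\ell\mu/6$ and $\ell\mu/2$, up to $O(\ell\log\ell)$. Table~\ref{tab} compares the bounds.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|ccc|cc|}
\hline
&\multicolumn{3}{c|}{lower bounds}&\multicolumn{2}{c|}{upper bounds}\\
$\theta$&lifted MRD&probabilistic&Theorem~\ref{thm:twothirds}&Theorem~\ref{thm:twothirds}&packing\\
\hline
$1/2$&$0$&$0.125$&$0.25$&$0.373$&$0.5$\\
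$1$&$0$&$0.5$&$0.5$&$0.829$&$1$\\
$3/2$&$1$&$1.125$&$1.25$&$1.373$&$1.5$\\
\hline
\end{tabular}
\end{center}
\caption{Bounds for $\ell^{-2}\log_q\cA_q(3\ell,2\ell,\theta\ell;2)$ as $\ell\to\infty$}\label{tab}
\end{table}

The case $t=\ell+1$ is the one asked about in~\cite{EKOO}. By the equivalence in~\cite{EtZh}, it yields an explicit vector solution of length $\ell$ for the three-message network $(1,1)$-$\mathcal N_{3,r,4}$ with $r=q^{\ell^2/2-O(\ell\log\ell)}$ middle nodes. If $\ell\ge2$ and $q\ge\ell/2$, the exponent in Theorem~\ref{thm:conic} is at least $(\ell-1)\lfloor\ell/2\rfloor+2\ell\ge(\ell+1)^2/2$. It then reaches~\eqref{eq:random} in the lower-order terms too.

\section{Conclusion and Problems for Future Research}\label{sec:problems}

For $k>n/2$ we have given explicit subspace packings whose exponent has the optimal order for each fixed $\lambda$, and is nearly optimal for large $\lambda$. We have not determined the exact leading constant for $\lambda\ge2$.

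The first open problem is to find this constant for $\cA_q(3\ell,2\ell,\ell+1;2)$. It lies between $1/2$ and $2\sqrt2-2$. For $k=2n/3$, the ratio $\theta=1$ is the only one in $(0,2)$ at which our construction does not beat the leading term of the probabilistic bound.

Second, the probabilistic method needs only $\lambda=O(\rho/\varepsilon)$ in the setting of Theorem~\ref{thm:capacity}. An explicit construction with this value would be of interest.

Finally, let $k/n>1/2$ be fixed. We do not know whether some constant $\lambda$ already allows $q^{(1-o(1))tm}$ blocks, or whether every constant $\lambda$ forces a loss like the one in Corollary~\ref{cor:elias}.

\end{document}
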